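\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\asc}{asc}
\newcommand{\xx}{\mathbf{x}}

\title[A short proof of low-rank $e$-log-concavity]
      {A short proof of log-concavity of elementary coefficients for
       low-rank abelian Hessenberg graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05C15, 05A20}
\keywords{Chromatic quasisymmetric function, Hessenberg function,
log-concavity, finite differences}

\begin{document}

\begin{abstract}
Let $h$ be an abelian Hessenberg function whose complement-Ferrers diagram
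has at most three rows or at most three columns.  Kafidov showed that the
nonzero elementary coefficients of the chromatic quasisymmetric function
$X_{G_h}(\xx;q)$ are log-concave polynomials in $q$ with interval support.
We give a short proof.  After interpolation, the whole theorem follows from
one induction along a coefficient sequence.  The new ingredient is an
elementary criterion: an integer sequence is log-concave as long as its
second differences climb from zero in steps of $1$, $2$, or $3$, and they
may also pause once they have reached half of their final value.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The chromatic quasisymmetric function of a natural unit interval graph $G$
on $n$ vertices is a symmetric function, so it determines polynomials
$c_\mu(q)$ through
\begin{equation}\label{eq:expansion}
  X_G(\xx;q)=\sum_{\mu\vdash n}c_\mu(q)e_\mu(\xx).
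\end{equation}
Shareshian and Wachs conjectured that their coefficients are nonnegative and
unimodal \cite[Conjecture~1.3]{SW}.  Hikita's proof of the
Stanley--Stembridge conjecture gives $c_\mu(q)\geq0$ for real $q>0$
\cite{Hikita}, and a proof of coefficientwise nonnegativity has been
announced in \cite{OpenAI}.  Log-concavity was proposed by Abreu and Nigro
\cite[Conjecture~5.3]{AN}, and later by Tom \cite[Conjecture~5.6]{Tom} and
by Sagan and Tom \cite[Conjecture~4.2]{ST}.  Kafidov refuted it with a graph
on $13$ vertices \cite[Theorem~1.2]{Kafidov}.

That graph is not abelian, and more is known in the abelian case.  There,
nonnegativity is due to Harada and Precup \cite{HP}.  Abreu and Nigro proved
unimodality and expressed the $c_\mu(q)$ through $q$-hit numbers
\cite[Theorem~1.3]{AN}; see also \cite{CMP}.  Log-concavity was known for
special families, such as the one with closed formulas in \cite{CH}, before
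Kafidov proved the theorem below \cite[Theorem~1.1]{Kafidov}.

For a Hessenberg function $h$ on $\{1,\ldots,n\}$, the
\emph{complement-Ferrers partition} $\lambda$ has columns of lengths
$n-h(1),n-h(2),\ldots$, and its \emph{rank} is
$\rho(\lambda)=\min\{\lambda_1,\ell(\lambda)\}$, with $\rho(\varnothing)=0$.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $h$ is abelian and $\rho(\lambda)\leq3$.  For $G=G_h$, each
$c_\mu(q)$ in \eqref{eq:expansion} is either zero or nonnegative and
log-concave with interval support.
\end{theorem}

Write $[m]=1+q+\cdots+q^{m-1}$.  Apart from factors that are $q$-integers or
powers of $q$, the only polynomials that occur in the theorem have the form
$g=[L]F$, where
\begin{equation}\label{eq:kernel}
  F=F_M(a,b,c)=[M][a+1][b+1][c+1]-[M+3][a][b][c].
\end{equation}
We prove $g_{k-1}^2\geq g_kg_{k-2}$ by induction on $k$, up to the center of
symmetry of $g$.  If the second difference of $g$ at $k$ is nonpositive, the
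inequality is automatic.  Failing that, if the third difference is
nonpositive, it is inherited from $k-1$.  In the remaining case, the third
differences up to $k$ form a walk with at most three up steps and two down
steps, and a general criterion (Lemma~\ref{lem:criterion}) applies.

\medskip\noindent\textbf{Novelty and scope.}
Theorems~\ref{thm:main} and~\ref{thm:quartic} are Kafidov's; only the proof
is new, and we know of no earlier proof other than the one in
\cite{Kafidov}.  From that paper we take the interpolation formulas, the
three-term decomposition of $F$, and the ideas of listing the jumps of its
differences and of passing log-concavity from one index to the next.  (For a
similar passage in another setting, see \cite[Lemma~B.4.3]{Coll}.)
Everything we take is proved again here.  The main work in \cite{Kafidov}
consists of a finite-window smoothing lemma, a unimodality theorem obtained
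from Clebsch--Gordan intervals, and a theorem on prefix sums that needs
twelve wall chambers, two moment inequalities, and a boundary estimate.  We
use none of these.  Lemmas~\ref{lem:criterion} and~\ref{lem:walk} replace
them, and one computation covers all ranks up to three.

\medskip\noindent\textbf{Organization.}
Sections~\ref{sec:preliminaries} and~\ref{sec:reduction} compute the
coefficients.  Section~\ref{sec:sequences} proves the criterion,
Section~\ref{sec:kernel} checks its hypotheses, and
Section~\ref{sec:completion} carries out the induction.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Hessenberg graphs and chromatic quasisymmetric functions}

Let $h$ be a \emph{Hessenberg function}, that is,
$h(1)\leq\cdots\leq h(n)=n$ and $h(i)\geq i$ for all $i$.  In the graph
$G_h$ on $\{1,\ldots,n\}$, the neighbors of $i$ larger than $i$ are
$i+1,\ldots,h(i)$.  Their number is $d_i=h(i)-i$.  Set
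\[
  X_{G_h}(\xx;q)=\sum_\kappa q^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},
\]
where $\kappa$ runs over proper colorings by positive integers and
$\asc(\kappa)$ counts the edges $i<j$ with $\kappa(i)<\kappa(j)$.  This
function is symmetric in $\xx$ \cite[Theorem~4.5]{SW}.

We write $f_j$ for the coefficient of $q^j$ in $f$, for every
$j\in\mathbb Z$.

\begin{definition}
A nonzero Laurent polynomial $f$ is \emph{log-concave with interval support}
if its nonzero coefficients are positive and occupy consecutive degrees, and
$f_j^2\geq f_{j-1}f_{j+1}$ for all $j$.
\end{definition}

This property implies unimodality, and it is preserved under products
\cite[Proposition~2]{Stanley}.  Let $[0]=0$, $[m]!=[1][2]\cdots[m]$, and
$[0]!=1$.  Call a power of $q$ times a product of $q$-integers a
\emph{$q$-product}.  Every nonzero $q$-product is therefore log-concave with
interval support, unimodal, and palindromic.  The usual enumeration of
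permutations by inversions gives $X_{K_m}=[m]!\,e_m$.

\subsection{Abelian functions and complement-Ferrers rank}

The function $h$ is \emph{abelian} if $h(1)=n$ or $h(h(1)+1)=n$.  Since
$\lambda_1=\#\{i:h(i)<n\}$ and $\ell(\lambda)=n-h(1)$, this says that
$\lambda_1+\ell(\lambda)\leq n$.

Reversing the order of the vertices transposes $\lambda$.  It does not
change $X_{G_h}$: with finitely many colors, reversing their order as well
restores the ascents, and $X_{G_h}$ is symmetric.  From now on we take $h$
abelian with $r:=\rho(\lambda)=\lambda_1$, so that
\begin{equation}\label{eq:normal}
  h(i)<n\iff i\leq r,\qquad r\leq h(1)\leq n-r.
\end{equation}

\subsection{The abelian specialization}

Put $\varphi_j(\xi)=\prod_{s=0}^{j-1}(\xi-[s])$.  The next proposition is
due to Abreu and Nigro \cite[Theorem~1.3 and proof of Proposition~3.3]{AN}.
We include a direct proof.

\begin{proposition}[Support and specialization]\label{prop:specialization}
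We have $X_{G_h}=\sum_{j=0}^r c_j\,e_{n-j}e_j$ for polynomials $c_j=c_j(q)$,
and in $\mathbb Q(q)[\xi]$,
\begin{equation}\label{eq:interpolation}
  \prod_{i=1}^r(\xi-[d_i])
  =\sum_{j=0}^r\frac{c_j\,\varphi_j(\xi)}{[j]!\,[n-j]!}
    \prod_{s=n-r}^{n-j-1}(\xi-[s]).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, both $\{1,\ldots,r\}$ and $\{r+1,\ldots,n\}$ are
cliques.  So a proper coloring uses no color three times, and at most $r$
colors twice.  The lexicographically leading monomial of $e_\mu$ is
$\xx^{\mu^t}$.  Hence the lexicographically largest $\mu^t$ with
$c_\mu\neq0$ has the form $(2^j,1^{n-2j})$ with $j\leq r$, and then so do
all smaller ones.

Now set $\xx=(1,q,\ldots,q^{m-1},0,\ldots)$ with $m\geq n$, and color the
vertices in the order $n,n-1,\ldots,1$.  The larger neighbors of $i$ have
$d_i$ distinct colors.  If $i$ receives the $t$-th smallest of the remaining
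$m-d_i$ colors, then $x_{\kappa(i)}$ and the new ascents together contribute
$q^{t-1+d_i}$.  Summing over $t$ gives $[m]-[d_i]$.  Thus $X_{G_h}$ becomes
$\prod_{i=1}^n(\xi-[d_i])$ at $\xi=[m]$, and the same argument for $K_j$
shows that $e_j$ becomes $\varphi_j(\xi)/[j]!$.  The resulting identity
holds for infinitely many $\xi$, hence for all.  Since $d_i=n-i$ for $i>r$,
cancelling $\varphi_{n-r}(\xi)$ leaves \eqref{eq:interpolation}.
\end{proof}

\subsection{The uniform quartic theorem}

The kernel \eqref{eq:kernel} is symmetric in $a,b,c$.  Up to a shift of
these parameters by one, the following is \cite[Theorem~2.4]{Kafidov}.

\begin{theorem}[Uniform quartic theorem]\label{thm:quartic}
Let $M\geq1$ and $0\leq a\leq b\leq c\leq M+1$ be integers with $a\leq M$.
If $L\geq M+1$, then $[L]F_M(a,b,c)$ is log-concave with interval support.
\end{theorem}

\section{The exact reduction}\label{sec:reduction}

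Let $r\leq3$.  If $d_i=0$ for some $i\leq r$, then \eqref{eq:normal} forces
$i=r$ and $G_h=K_r\sqcup K_{n-r}$, so
\begin{equation}\label{eq:disconnected}
  X_{G_h}=[r]!\,[n-r]!\,e_{n-r}e_r.
\end{equation}
We exclude this case for the rest of the section.  For $r\geq1$,
\eqref{eq:normal} then gives
\begin{equation}\label{eq:bounds}
  \max\{1,r-1\}\leq d_1\leq n-r-1,
  \qquad 1\leq d_i\leq n-3\quad(2\leq i\leq r).
\end{equation}
Put $\sigma=d_1+\cdots+d_r$.  All products below are over $1\leq i\leq r$.

\begin{proposition}[Exact coefficients]\label{prop:coefficients}
The extreme coefficients are the $q$-products
\[
  c_0=[n][n-r-1]!\prod[d_i],
  \qquad
  c_r=q^{\sigma-\binom r2}[r]!\,[n-2r]!\prod[n-r-d_i].
\]
If $r=2$ and $n=4$, then $c_1=q[2]$.  In the remaining cases,
\begin{align}
  c_1&=q\,[n-5]!\,[n-2]\,F_{n-4}(d_1-1,d_2-1,d_3-1)
  \label{eq:c1}\\
\intertext{for $r\in\{2,3\}$ and $n\geq5$, and}
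  c_2&=q^{\sigma-n+2}[2][n-6]!\,[n-4]\,
       F_{n-5}(n-3-d_1,n-3-d_2,n-3-d_3)
  \label{eq:c2}
\end{align}
for $r=3$.
\end{proposition}

\begin{proof}
We evaluate \eqref{eq:interpolation}, using $[u]-[v]=q^v[u-v]$ for
$u\geq v$.  At $\xi=0$ only the term $j=0$ survives, and at $\xi=[n-r]$ only
the term $j=r$ does.  This gives $c_0$ and $c_r$.

Let $r\geq2$.  At $\xi=1$ only $j=0,1$ survive.  Inserting $c_0$ and
dividing by $(-q)^r$, we get
\[
  \prod[d_i-1]=\frac{[n-r-1]}{[n-1]}\prod[d_i]
  -\frac{c_1}{q[n-1][n-2][n-r-2]!},
\]
that is,
\[
  c_1=q[n-2][n-r-2]!\Bigl([n-r-1]\prod[d_i]-[n-1]\prod[d_i-1]\Bigr).
\]
For $r=3$ this is \eqref{eq:c1}.  For $r=2$ and $n\geq5$ it becomes
\eqref{eq:c1} when the factor $[n-4]$ of $[n-4]!$ is moved inside the
parentheses, because $d_3=n-3$.  For $n=4$ we have $d_1=d_2=1$, and it
equals $q[2]$.

Let $r=3$, so $n\geq6$.  At $\xi=[n-2]$ only $j=2,3$ survive.  Inserting
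$c_3$, we get
\[
  q^\sigma\prod[n-2-d_i]=\frac{q^{n-2}c_2}{[2][n-4]!}
  +q^\sigma\frac{[n-2]}{[n-5]}\prod[n-3-d_i],
\]
which rearranges to \eqref{eq:c2}.
\end{proof}

\section{Margins and a third-difference criterion}\label{sec:sequences}

For $g\in\mathbb Z[[q]]$ write $g'=(1-q)g$, so that $g'_j=g_j-g_{j-1}$.
Primes always denote these differences, never derivatives.  The
\emph{margin} of $g$ at $k$ is
\[
  Q_k=Q_k(g)=g_{k-1}^2-g_kg_{k-2}.
\]
It vanishes for $k\leq0$.

\begin{lemma}[Margin identities]\label{lem:margins}
For every $k$,
\begin{align}
  Q_k&=\sum_{j\leq k}g'_{j-1}\,\bigl(g''_{j-1}+g''_j-g''_k\bigr),
  \label{eq:margin-sum}\\
  Q_k-Q_{k-1}&=g'_{k-1}g''_{k-1}-g_{k-2}\,g'''_k.
  \label{eq:margin-step}
\end{align}
\end{lemma}

\begin{proof}
Expanding the differences shows that $Q_k=g'_kg'_{k-1}-g_{k-1}g''_k$.  Here
$g_{k-1}=\sum_{j\leq k}g'_{j-1}$, while $g'_kg'_{k-1}$ is the telescoping
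sum of the terms $g'_{j-1}(g'_j-g'_{j-2})=g'_{j-1}(g''_{j-1}+g''_j)$.  This
gives \eqref{eq:margin-sum}.  Passing from $k-1$ to $k$ in that formula adds
the term $g'_{k-1}g''_{k-1}$ and lowers each earlier parenthesis by
$g'''_k$.  The earlier weights $g'_{j-1}$ add up to $g_{k-2}$, which gives
\eqref{eq:margin-step}.
\end{proof}

\begin{lemma}[Third-difference criterion]\label{lem:criterion}
Let $g\in\mathbb Z[[q]]$ and $k\geq0$.  Suppose that for every $j\leq k$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0\leq g'''_j\leq3$, and
\item if $g'''_j=0<g''_j$, then $2g''_j\geq g''_k$.
\end{enumerate}
Then $Q_k(g)\geq0$.
\end{lemma}

\begin{proof}
Put $y_j=g''_j$.  By (a), the sequence $y_0,\ldots,y_k$ is nonnegative and
nondecreasing, so $g'$ and $g$ are also nonnegative through degree $k$.

\smallskip
\noindent\emph{Suppose first that no positive value of $y$ is repeated.}
Let $j\leq k$.  If $y_j>0$, then $g'''_j\geq1$, and
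$g'_{j-1}=\sum_{i<j}y_i$ is a sum of distinct positive integers smaller than
$y_j$.  Hence $y_j^2\geq2g'_{j-1}$, and
\[
  g'_jy_j-g'_{j-1}y_{j-1}=y_j^2+g'_{j-1}g'''_j\geq3g'_{j-1}.
\]
If $y_j=0$, the same inequality reads $0\geq0$.  Summing, we obtain
\[
  g'_jg''_j\geq3g_{j-1}\qquad(j\leq k).
\]
As $g'''_j\leq3$, identity \eqref{eq:margin-step} now gives
$Q_j\geq Q_{j-1}$ for all $j\leq k$.  Thus $Q_k\geq0$.

\smallskip
\noindent\emph{Now suppose that $y_i=y_{i-1}>0$ for some $i\leq k$.}
Delete $y_i$ from $y_0,\ldots,y_k$.  The shorter sequence has the same last
value, and it lists the second differences, through degree $k-1$, of a
series $\tilde g$ that satisfies (a) and (b) at $k-1$.  Consider the effect
of the deletion on \eqref{eq:margin-sum}.  For $j\geq i$ the parenthesis is
at least $2y_i-y_k$, which is nonnegative by (b).  The terms with $j<i$ are
unchanged, and the term $j=i$ disappears.  Each term with $j>i$ keeps its
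parenthesis, while its weight $g'_{j-1}$ drops by $y_i$.  Therefore
$Q_k(g)\geq Q_{k-1}(\tilde g)$.  Repeating the deletion leads to the first
case.
\end{proof}

\section{The quartic kernel and its second differences}\label{sec:kernel}

In this section $F=F_M(a,b,c)$, where $1\leq a\leq b\leq c\leq M+1$ and
$a\leq M$.  Put $D=M+a+b+c-1$.

\begin{lemma}[Common-center decomposition]\label{lem:decomposition}
We have
\begin{equation}\label{eq:three-terms}
\begin{split}
  F={}&q^a[M-a][b+1][c+1]+q^b[M+1-b][a][c+1]\\
      &+q^c[M+2-c][a][b].
\end{split}
\end{equation}
In particular, $F$ is nonzero, nonnegative, divisible by $q^a$, and
palindromic and unimodal with center $D/2$.
\end{lemma}

\begin{proof}
The identity $[u][v+1]-[u+1][v]=q^v[u-v]$, valid for $u\geq v\geq0$, shows
that the three summands are the successive differences of
\begin{gather*}
  [M][a+1][b+1][c+1],\qquad [M+1][a][b+1][c+1],\\
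  [M+2][a][b][c+1],\qquad [M+3][a][b][c].
\end{gather*}
Each summand is a $q$-product symmetric about $D/2$, and the last is
nonzero.
\end{proof}

\begin{lemma}[Second differences]\label{lem:walk}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F''_j\geq0$ for all $j<b$.
\item Suppose that $2k\leq D$ and $F''_k>0$.  Then $k\leq M+1$.  Moreover,
every $j\leq k$ satisfies $0\leq F''_j\leq3$, and $2F'_j\geq F'_k$ whenever
$F''_j=0<F'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\min\{M+1,a+c\}$, and note that $b\leq m$.  By
\eqref{eq:three-terms},
\begin{align*}
  F'''={}&(q^a-q^M)(1-q^{b+1})(1-q^{c+1})
         +(q^b-q^{M+1})(1-q^a)(1-q^{c+1})\\
        &+(q^c-q^{M+2})(1-q^a)(1-q^b).
\end{align*}
Through degree $m$, this agrees with
\[
  q^a+q^b+q^c-q^M-q^{M+1}-q^{a+b}-q^{a+b+1}-q^{a+c}-q^{b+c}.
\]
So for $j\leq m$ the numbers $F''_j$ form a walk from $0$ with unit steps,
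several of which may occur at the same time:
\[
  \text{up at }a,\ b,\ c;\qquad
  \text{down at }M,\ M+1,\ a+b,\ a+b+1,\ a+c,\ b+c.
\]
The only down step that can occur before time $b$ is the one at $M$, and
$M\geq a$.  This proves (i).

Now let $k$ be as in (ii).  Some summand $T$ of \eqref{eq:three-terms} has
$T''_k>0$.  Write $T=q^s[\alpha][\beta][\gamma]$ with
$\alpha\leq\beta\leq\gamma$.  Then
\[
  T''=q^s[\alpha]\,(1-q^\beta-q^\gamma+q^{\beta+\gamma}),
  \qquad 2k\leq D=2s+\alpha+\beta+\gamma-3.
\]
Thus $k<s+\beta+\gamma$, and $T''_k>0$ forces $k<s+\alpha$.  For the three
summands, $s+\alpha$ is at most
\[
  \min\{M,a+b+1\},\qquad\min\{M+1,a+b\},\qquad\min\{M+2,a+c\},
\]
respectively.  Hence $k\leq m$, and the walk describes $F''$ through time
$k$.

There are only three up steps, so $F''_j\leq3$ for $j\leq k$.  Since
$F''_k>0$, at most two down steps have occurred by time $k$.  Two up steps
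have occurred by time $b$, so $F''_j\geq0$ for $b\leq j\leq k$.  Part (i)
covers $j<b$.

Finally, suppose that $j\leq k$ and $F''_j=0<F'_j$.  Then
$a\leq j<k\leq M+1$.  If $j=M$, then $k=M+1$, and the down steps at $M$ and
$M+1$ give $F''_k\leq1$.  Hence $F'_k\leq F'_j+1\leq2F'_j$.

If $j<M$, the only down steps available by time $j$ are those at $a+b$ and
$a+b+1$, because $j<k\leq a+c$.  Both come after the up steps at $a$ and
$b$.  So $F''_j=0$ forces $a+b+1\leq j<c$, and summing the walk gives
$F'_j=a+b+1$.  Between times $j$ and $k$, the walk is at most $0$ before
time $c$ and at most $1$ from then on.  Since $k\leq a+c$, we conclude that
$F'_k\leq F'_j+a+1\leq2F'_j$.
\end{proof}

\section{Completion of the quartic and main theorems}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Put $g=[L]F$.  If $a=0$, then $g$ is a nonzero $q$-product, so let $a\geq1$.
Multiplying \eqref{eq:three-terms} by $[L]$ writes $g$ as a nonzero sum of
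$q$-products with common center $(D+L-1)/2$.  Hence $g$ is nonnegative,
palindromic, and unimodal, and its support is an interval.  By symmetry it
suffices to prove $Q_k(g)\geq0$ for $2k\leq D+L+1$.  We use induction on
$k$, starting from $Q_0=0$.  Note that $g'=(1-q^L)F$, so
\[
  g''_j=F'_j-F'_{j-L},\qquad g'''_j=F''_j-F''_{j-L}.
\]

\smallskip
\noindent\emph{Case 1: $g''_k\leq0$.}
Then $g_{k-1}\geq(g_k+g_{k-2})/2\geq\sqrt{g_kg_{k-2}}$, so $Q_k\geq0$.

\smallskip
This case includes every $k$ with $2k>D$.  Indeed, $2(k-L)\leq D$, so the
unimodality of $F$ gives $F'_k\leq0\leq F'_{k-L}$.  In the other two cases
we therefore have $2k\leq D$.

\smallskip
\noindent\emph{Case 2: $g''_k>0$ and $F''_k\leq0$.}
Since $L\geq M+1\geq c$,
\[
  2(k-L)\leq D-(M+1)-c=a+b-2<2b.
\]
Lemma~\ref{lem:walk}(i) gives $F''_{k-L}\geq0$.  Hence $g'''_k\leq0$, and so
$g''_{k-1}\geq g''_k>0$.  Also $g'_{k-1}\geq0$, because $k-1$ lies to the
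left of the center of $g$.  Now \eqref{eq:margin-step} gives
$Q_k\geq Q_{k-1}\geq0$.

\smallskip
\noindent\emph{Case 3: $g''_k>0$ and $F''_k>0$.}
Lemma~\ref{lem:walk}(ii) gives $k\leq M+1\leq L$.  Since $q$ divides $F$, we
have $g''_j=F'_j$ and $g'''_j=F''_j$ for all $j\leq k$.  The remaining
assertions of Lemma~\ref{lem:walk}(ii) are then exactly the hypotheses of
Lemma~\ref{lem:criterion}, and $Q_k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:specialization}, only $c_0,\ldots,c_r$ can be
nonzero.  By \eqref{eq:disconnected} and
Proposition~\ref{prop:coefficients}, each is a $q$-product or is given by
\eqref{eq:c1} or \eqref{eq:c2}.

In \eqref{eq:c1}, take $M=n-4$ and $L=n-2=M+2$.  The three arguments of the
kernel lie between $0$ and $M$, by \eqref{eq:bounds} and because $d_3=n-3$
when $r=2$.  In \eqref{eq:c2}, take $M=n-5$ and $L=n-4=M+1$.  By
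\eqref{eq:bounds} the three arguments lie between $0$ and $M+1$, and the
first is at most $M$ because $d_1\geq2$.  In both cases $M\geq1$, and
Theorem~\ref{thm:quartic} applies once the arguments are sorted.  The
coefficient is $[L]F$ times a nonzero $q$-product, so it is log-concave with
interval support.
\end{proof}

\section{Consequences and open problems}\label{sec:outlook}

The proof depends on the rank in two places.  For $r\leq3$, every
coefficient is extreme or next to an extreme one, so at most two terms of
\eqref{eq:interpolation} are needed to find it.  Also, the kernel has three
summands, which matches the constant in the inequality
$g'_jg''_j\geq3g_{j-1}$ behind Lemma~\ref{lem:criterion}.  Both features are
lost in rank four.  We do not address Kafidov's question of whether
log-concavity holds for all abelian Hessenberg functions.

\subsection*{Verification and provenance}

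No step relies on a computer calculation.  Two published results are used
without proof: the symmetry of $X_{G_h}$ \cite[Theorem~4.5]{SW}, and the
closure under products of log-concavity with interval support
\cite[Proposition~2]{Stanley}.  Proposition~\ref{prop:coefficients} and
Lemma~\ref{lem:decomposition} rederive formulas from
\cite[Sections~3, 5, and~8]{Kafidov}, and a form of \eqref{eq:margin-step}
appears in \cite[Section~6]{Kafidov}.

\begin{thebibliography}{99}

\bibitem{AN}
A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular
law}, J. Combin. Theory Ser. A \textbf{180} (2021), 105407.

\bibitem{CH}
S.~Cho and J.~Huh, \emph{On $e$-positivity and $e$-unimodality of chromatic
quasi-symmetric functions}, SIAM J. Discrete Math. \textbf{33} (2019),
2286--2315.

\bibitem{Coll}
V.~E. Coll, Jr., \emph{Ooms spectra of Frobenius maximal parabolics: strict
unimodality and Euclidean log-concavity}, arXiv:2609.27153 (2026).

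\bibitem{CMP}
L.~Colmenarejo, A.~H. Morales, and G.~Panova, \emph{Chromatic symmetric
functions of Dyck paths and $q$-rook theory}, European J. Combin.
\textbf{107} (2023), 103595.

\bibitem{HP}
M.~Harada and M.~Precup, \emph{The cohomology of abelian Hessenberg
varieties and the Stanley--Stembridge conjecture}, Algebr. Comb. \textbf{2}
(2019), 1059--1108.

\bibitem{Hikita}
T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture},
arXiv:2410.12758 (2024).

\bibitem{Kafidov}
B.~Kafidov, \emph{Log-concavity of elementary coefficients for low-rank
abelian Hessenberg graphs, with a counterexample in general},
arXiv:2607.20595 (2026).

\bibitem{OpenAI}
OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions},
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{ST}
B.~E. Sagan and F.~Tom, \emph{Chromatic symmetric functions and change of
basis}, arXiv:2407.06155 (2024).

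\bibitem{SW}
J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric functions},
Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{Stanley}
R.~P. Stanley, \emph{Log-concave and unimodal sequences in algebra,
combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989),
500--535.

\bibitem{Tom}
F.~Tom, \emph{A signed $e$-expansion of the chromatic quasisymmetric
function}, arXiv:2311.08020 (2023).

\end{thebibliography}

\end{document}
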